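\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\hD}{\hat D}
\newcommand{\W}{\mathbf W}
\newcommand{\E}{\mathbf E}
\newcommand{\Lb}{\mathbf L}
\newcommand{\cP}{\mathcal P}
\newcommand{\C}{\mathbb C}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the master identity\\ for quantum (super)-spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the bilinear ``master'' identity of Kazakov, Leurent and Tsuboi for the twisted inhomogeneous rational $gl(K|M)$ spin chains. By induction on the number of spins, the difference between its two sides does not depend on the inhomogeneities. It can then be computed on a single antisymmetric state, where the identity becomes Jacobi's relation between the minors of a numerical matrix. The proof uses neither the Bazhanov--Reshetikhin formula nor the commutativity of transfer matrices, and the supersymmetric case needs no separate computation.
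\end{abstract}

\section{Introduction}

Quantum spin chains are governed by an equation of classical soliton theory. Their fused transfer matrices obey Hirota's bilinear difference equation, and the nested Bethe ansatz can be read as a sequence of B\"acklund transformations for it \cite{KLWZ}. For the rational chains with twisted boundary conditions, Kazakov, Leurent and Tsuboi \cite{KLT} condensed this structure into one three-term relation between operators, the master identity. Their TQ-relations, QQ-relations and Bethe equations all come from it by specializing parameters and taking residues. It was later recognized as a Hirota equation of the modified KP hierarchy \cite{AKLTZ,TZZ}.

The proofs of this identity known to us pass through a determinant with operator entries. In \cite{KLT} it is deduced from the Bazhanov--Reshetikhin (BR) formula \cite{Ch,BR}, as proven by Kazakov and Vieira \cite{KV}. That proof expands the co-derivatives of the generating function of characters into permutation diagrams and extracts from them an auxiliary bilinear identity. Together with the commutativity of the transfer matrices, this locates zeros of the determinant, and the quotient by these zeros is then found from its asymptotics. Leurent \cite[Sec.~II.1.5.2]{Leurent} applies the same arguments directly to generating functions. The treatments in \cite{AKLTZ,TZZ,Tsuboi} also start from the BR formula. For the Gaudin limit, other proofs of the analogous relations are given in \cite{ALTZ,KP}.

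In the present paper we work with the three-term relation itself, and we never compute a transfer matrix on a general state. If the identity holds for $N-1$ spins, its defect for $N$ spins is independent of the inhomogeneities. The two standard symmetries of a transfer matrix then force the defect to be a scalar on the states with $N$ distinct spins. We find this scalar by choosing the inhomogeneities so that the antisymmetric state is an eigenvector. Since the rank of the group never enters the rules of differentiation, this one evaluation settles all $gl(K|M)$.

The ingredients have earlier sources. The use of the Leibniz rule to remove an inhomogeneity is due to Kazakov and Vieira \cite[Sec.~4]{KV}, who applied it to their auxiliary identity. Jacobi's identity is used, for operators, in \cite{KLT,Leurent}. The two symmetries are familiar from the quantum Knizhnik--Zamolodchikov equations \cite{FR}. The evaluation on the antisymmetric state is the classical computation of the Capelli determinant by fusion \cite{KRS,Molev}. Rank-independent expressions in terms of permutations appear in \cite{KV,MTV,KP}. The step that we have not found in the literature is the reduction of the whole identity to a single state. The proof is self-contained, apart from Schur's lemma, Weyl's character formula and Jacobi's identity.

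\section{Transfer matrix and co-derivative}\label{sec:def}

We consider a chain of $N$ spins with quantum space $(\C^K)^{\otimes N}$ and twist $g\in GL(K)$. We write $g_i$ and $e^{(i)}_{\alpha\beta}$ for the twist and the matrix units acting on the $i$-th spin, and $P_{ij}$, $P_\sigma$ for permutations of the spins. The co-derivative of \cite{KV} at site $i$ is
\begin{equation}
 \hD_i A(g)=\sum_{\alpha,\beta}e^{(i)}_{\alpha\beta}\,
 \frac{d}{d\varepsilon}A\big(e^{\varepsilon e_{\beta\alpha}}g\big)\Big|_{\varepsilon=0}.
\end{equation}
It will be applied only to functions whose values act trivially on the $i$-th spin. On such functions it obeys three rules:
\begin{equation}\label{rules}
\begin{gathered}
 \hD_i(AB)=(\hD_iA)B+A(\hD_iB),\qquad \hD_i\,g_j=P_{ij}\,g_j\quad(j\ne i),\\[2pt]
 \hD_i\det f(g)=\frac{g_if'(g_i)}{f(g_i)}\,\det f(g).
\end{gathered}
\end{equation}
The first two are immediate. For the third, with $f$ a polynomial and $f(g)$ invertible, label an extra copy of $\C^K$ by $0$. The first two rules and the cyclicity of the trace give
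\begin{equation}\label{logdet}
 \hD_i\log\det f(g)=\tr_0\big(f(g_0)^{-1}\hD_if(g_0)\big)
 =\tr_0\Big(P_{i0}\,\frac{g_0f'(g_0)}{f(g_0)}\Big)=\frac{g_if'(g_i)}{f(g_i)} .
\end{equation}

For a class function $F(g)$ and parameters $v=(v_1,\dots,v_N)$ we set
\begin{equation}\label{Wdef}
 \W[F](v)=(v_1+\hD_1)(v_2+\hD_2)\cdots(v_N+\hD_N)\,F(g).
\end{equation}
The operator $\otimes_i(u_i+2\hD)F$ of \cite{KLT}, where $u_i=u-\theta_i$, is $2^N\W[F](v)$ at $v_i=u_i/2$. When $F=\chi_\lambda$ is the character of an irreducible representation $\pi_\lambda$, the relation $\hD_i\pi_\lambda(g)=\cP_i\pi_\lambda(g)$ turns \eqref{Wdef} into the usual transfer matrix:
\begin{equation}\label{trace}
 \W[\chi_\lambda]=\tr_\lambda\big(R_N\cdots R_1\,\pi_\lambda(g)\big),\qquad
 R_i=v_i+\cP_i,\qquad \cP_i=\sum_{\alpha,\beta}e^{(i)}_{\alpha\beta}\,\pi_\lambda(e_{\beta\alpha}).
\end{equation}
A polynomial class function $F$ is a linear combination of characters. Hence $\W=\W[F]$ has the two symmetries of a transfer matrix, which are checked in appendix \ref{app:sym}:
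\begin{align}
 \W(v_1,\dots,v_N)\,U&=U\,\W(v_2,\dots,v_N,v_1), & U&=g_1C,\label{cyc}\\
 \W(\dots,v_i,v_{i+1},\dots)\,\check R_i&=\check R_i\,\W(\dots,v_{i+1},v_i,\dots),
 & \check R_i&=1+(v_i-v_{i+1})P_{i,i+1}.\label{exch}
\end{align}
Here $C$ is the cyclic permutation moving the $i$-th spin to site $i+1$ modulo $N$.

\section{The master identity}\label{sec:master}

Let $w(z)=\det(1-zg)^{-1}$ and $\Pi=\det f(g)$, where $f$ is any function analytic in a neighbourhood of the eigenvalues of $g$. The master identity \cite{KLT} states that for all $N$, $K$ and $u_i$, and for all $z,t\in\C$ at which $w$ is finite,
\begin{multline}\label{master}
 (t-z)\big[\otimes_i(2+u_i+2\hD)\,w(z)w(t)\Pi\big]\cdot\big[\otimes_i(u_i+2\hD)\,\Pi\big]\\
 =t\,\big[\otimes_i(u_i+2\hD)\,w(z)\Pi\big]\cdot\big[\otimes_i(2+u_i+2\hD)\,w(t)\Pi\big]\\
 -z\,\big[\otimes_i(2+u_i+2\hD)\,w(z)\Pi\big]\cdot\big[\otimes_i(u_i+2\hD)\,w(t)\Pi\big].
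\end{multline}
This covers the products $\Pi=\prod_kw(t_k)^{\pm1}$. It also covers any $f$ analytic near $0$, the identity being then read for small $g$ or as a power series in $g$. The eigenvalues of $g$ need not be distinct. The proof occupies section \ref{sec:proof}, and the supersymmetric version is treated in section \ref{sec:super}.

Let us first put the six brackets on the same footing. Introduce
\begin{equation}
 p(x)=1-zx,\qquad q(x)=1-tx,\qquad h=\frac{f}{pq},\qquad
 \br{m}=\W\big[\det\big(m(g)h(g)\big)\big](v),
\end{equation}
where $m(x)$ is a polynomial. Since $\hD_i\det g=\det g$, inserting a factor $\det g$ under the co-derivatives shifts every $v_i$ by $1$, that is, every $u_i$ by $2$. The difference between the two sides of \eqref{master} is therefore $4^N\E_N/\det g$, with the \emph{defect}
\begin{equation}\label{defect}
 \E_N=(t-z)\,\br{x}\br{pq}-t\,\br{q}\br{xp}+z\,\br{xq}\br{p}.
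\end{equation}
We have to show that $\E_N=0$.

We may assume that $h$ is a nonzero polynomial. Indeed, the value of $\E_N$ at $g$ involves derivatives of order at most $N$. Let $\mu$ be the minimal polynomial of $g$, and choose by interpolation a polynomial $\tilde h\neq0$ such that $h-\tilde h$ is divisible by $\mu^{N+1}$ near the eigenvalues. Then $h(g')-\tilde h(g')=O(\|g'-g\|^{N+1})$, so replacing $h$ by $\tilde h$ does not change that value.

From now on $h$, $z$ and $t$ are fixed. All the class functions in \eqref{defect} are polynomial, so \eqref{cyc} and \eqref{exch} hold for each bracket. They are preserved by sums and products, and thus hold for $\E_N$.

\section{Proof of the master identity}\label{sec:proof}

We prove by induction on $N$ that $\E_N=0$ for all $K$, $g$ and $v$. For $N=0$ the three products in \eqref{defect} are equal and their coefficients add up to zero. Let $N\ge1$ and assume that $\E_{N-1}=0$.

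\subsection{Independence of the inhomogeneities}

Write $\E_{N-1}=\sum_kc_kA_kB_k$ for the three terms of the defect of the spins $2,\dots,N$. By the Leibniz rule,
\begin{align}
 \E_N&=\sum_kc_k\,(v_1A_k+\hD_1A_k)(v_1B_k+\hD_1B_k)\nonumber\\
 &=v_1^2\,\E_{N-1}+v_1\,\hD_1\E_{N-1}+\sum_kc_k\,(\hD_1A_k)(\hD_1B_k).
\end{align}
The first two terms vanish, so $\E_N$ does not depend on $v_1$. By the cyclic symmetry \eqref{cyc}, it does not depend on any of the $v_i$.

\subsection{Reduction to a scalar}

Since $\E_N$ is constant in $v$, the relations \eqref{cyc} and \eqref{exch} now say that it commutes with $g_1C$ and with every $P_{i,i+1}$. Hence it commutes with all permutations and with each of $g_1,\dots,g_N$.

Take $K=N$ and $g=\diag(x_1,\dots,x_N)$ with distinct $x_j$. The vector $|e\rangle=e_1\otimes\dots\otimes e_N$ spans a joint eigenspace of the $g_i$. Therefore $\E_N|e\rangle=c\,|e\rangle$ for a number $c$ which is independent of $v$. As $\E_N$ commutes with permutations, we also have
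\begin{equation}
 \E_N|\Omega\rangle=c\,|\Omega\rangle,\qquad
 |\Omega\rangle=\sum_{\sigma\in S_N}\sgn(\sigma)\,P_\sigma|e\rangle .
\end{equation}

\subsection{The antisymmetric state}

To compute $c$ we are free to choose $v_i=i-1$. At this point $|\Omega\rangle$ is an eigenvector of every $\W[F]$, and Capelli's formula (appendix \ref{app:capelli}) gives
\begin{equation}\label{capelli}
 \W[F]\,|\Omega\rangle=\frac1\Delta\Big(\prod_{j=1}^Nx_j\frac{\partial}{\partial x_j}\Big)(\Delta F)\;|\Omega\rangle,
 \qquad \Delta=\det\big(x_j^{k-1}\big)_{1\le j,k\le N}.
\end{equation}
For $F=\prod_jm(x_j)h(x_j)$, the product $\Delta F$ is a determinant whose $j$-th row depends only on $x_j$. Differentiating row by row, we get $\br{m}|\Omega\rangle=\Delta^{-1}S(m)|\Omega\rangle$, where
\begin{equation}\label{Sdef}
 S(m)=\det\big(\ell_j(x^{k-1}m)\big)_{1\le j,k\le N},\qquad
 \ell_j(r)=x\frac{d}{dx}(rh)\Big|_{x=x_j}.
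\end{equation}
For any $N$ linear functionals $\ell_j$, Jacobi's identity (appendix \ref{app:jacobi}) reads
\begin{equation}\label{jacobi}
 (t-z)\,S(x)S(pq)=t\,S(q)S(xp)-z\,S(xq)S(p).
\end{equation}
Comparing with \eqref{defect} we find $c=0$. Thus $\E_N|e\rangle=0$ for $K=N$ and for all $v$.

\subsection{Arbitrary rank}\label{sec:rank}

Put $d(x)=x\,p(x)q(x)h(x)$ and suppose that $d(g)$ is invertible. Compute a bracket $\br{m}$ of \eqref{defect} from the definition \eqref{Wdef}, one site at a time, using the rules \eqref{rules} and their consequence $\hD_iA^{-1}=-A^{-1}(\hD_iA)A^{-1}$. At each step we get $\det(m(g)h(g))$ times a polynomial in the operators $P_{jk}$, $g_j$ and $d(g_j)^{-1}$. The number $K$ does not occur in the rules, so it does not occur in this polynomial.

The three products in \eqref{defect} have the same scalar prefactor. Moving all permutations to the right, we obtain
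\begin{equation}\label{universal}
 \E_N=\det\big(d(g)h(g)\big)\sum_{\sigma\in S_N}r_\sigma(g_1,\dots,g_N)\,P_\sigma ,
\end{equation}
where the $r_\sigma(y_1,\dots,y_N)$ are polynomials in the $y_j$ and $1/d(y_j)$ which do not depend on $K$.

For $K=N$ the $N!$ vectors $P_\sigma|e\rangle$ are linearly independent, and $r_\sigma(g_1,\dots,g_N)$ multiplies $P_\sigma|e\rangle$ by the value of $r_\sigma$ at a permutation of $(x_1,\dots,x_N)$. We have shown that $\E_N|e\rangle=0$ for generic $x_j$, so every $r_\sigma$ vanishes identically. Hence $\E_N=0$ for every $K$ when $d(g)$ is invertible, and by continuity for all $g$. This completes the induction and proves \eqref{master}.

\section{The supersymmetric case}\label{sec:super}

For the $gl(K|M)$ chain the spins take values in $\C^{K|M}$, the twist belongs to $GL(K|M)$, and
\begin{equation}
 w(z)=\sdet(1-zg)^{-1},\qquad \Pi=\sdet f(g).
\end{equation}
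As before $f$ is analytic near the eigenvalues of $g$. It must now be nonzero at the fermionic ones, so that $\Pi$ is defined. We claim that \eqref{master} holds without change.

The graded co-derivative \cite{KV,KLT} is an even operator, defined so that the first two rules of \eqref{rules} hold with $P_{ij}$ the graded permutation. Since $\str_0(P_{i0}X_0)=X_i$, the computation \eqref{logdet} gives the third rule, with $\sdet$ in place of $\det$. The graded permutations still represent $S_N$, and they permute the mutually commuting operators $g_j$.

Nothing else was used to derive \eqref{defect} and \eqref{universal}, and the replacement of $h$ by a polynomial also goes through as before.\footnote{If $g$ has Grassmann-valued entries, take for $\mu$ a sufficiently high power of the minimal polynomial of its numerical part.} So \eqref{universal} holds for $gl(K|M)$, with $\sdet$ as the prefactor and with the same functions $r_\sigma$. These functions vanish by section \ref{sec:rank}. Hence $\E_N=0$ for generic $g$, and by continuity wherever it is defined.

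\section{Conclusions}

The master identity for any $gl(K|M)$ chain has been reduced to its value on the antisymmetric state of $N$ spins of $gl(N)$, where it is an identity between ordinary determinants.

The coefficients in \eqref{defect} played no role in this reduction. The same proof applies to any combination $\sum_kc_k\br{m_k}\br{m'_k}$ in which the product $m_km'_k$ is independent of $k$, provided that $\sum_kc_kS(m_k)S(m'_k)=0$ for every $N\ge0$. The commutator $\br{m}\br{m'}-\br{m'}\br{m}$ meets these conditions trivially. The commutativity of the brackets is thus a by-product of the argument. With it, the appendix of \cite{KLT} which deduces the master identity from the BR formula can be read in the opposite direction, as a derivation of that formula.

\appendix

\section{The two symmetries of the transfer matrix}\label{app:sym}

By linearity it is enough to take $F=\chi_\lambda$ and use \eqref{trace}.

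The operator $g_1\pi_\lambda(g)$ commutes with $R_1$, so $R_1\pi_\lambda(g)=g_1\pi_\lambda(g)R_1g_1^{-1}$. Since $R_1$ is the only $R$-matrix acting on the first spin, it can be carried around the trace:
\begin{equation}
 \W[\chi_\lambda]=g_1\,\tr_\lambda\big(R_1R_N\cdots R_2\,\pi_\lambda(g)\big)\,g_1^{-1}.
\end{equation}
The trace on the right is $C\,\W[\chi_\lambda](v_2,\dots,v_N,v_1)\,C^{-1}$, which proves \eqref{cyc}.

Next, the commutation relations of $gl(K)$ give $[\cP_2,\cP_1]=(\cP_1-\cP_2)P_{12}$. Therefore
\begin{multline}
 (v_2+\cP_2)(v_1+\cP_1)\,\check R_1-\check R_1\,(v_1+\cP_2)(v_2+\cP_1)\\
 =(v_1-v_2)\big(\cP_2-\cP_1+[\cP_2,\cP_1]P_{12}\big)=0 ,
\end{multline}
which is the Yang--Baxter relation. The same holds for any two neighbouring sites, so $\Lb=R_N\cdots R_1$ satisfies
\begin{equation}\label{RLL}
 \Lb(\dots,v_i,v_{i+1},\dots)\,\check R_i=\check R_i\,\Lb(\dots,v_{i+1},v_i,\dots).
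\end{equation}
Multiplying by $\pi_\lambda(g)$ and taking the trace gives \eqref{exch}.

\section{Two classical determinant formulas}

\subsection{Capelli's formula}\label{app:capelli}

Let $K=N$ and $v_i=i-1$. Then $\check R_i=1-P_{i,i+1}$, and \eqref{RLL} shows that $\Lb$ preserves antisymmetry in the spins. Hence $\Lb(|\Omega\rangle\otimes\xi)=|\Omega\rangle\otimes Z\xi$ for an operator $Z$ on the space of $\pi_\lambda$. Both $\Lb$ and the line $\C|\Omega\rangle$ are $GL(N)$-invariant, so $Z$ is a scalar by Schur's lemma.

The component along $e_N\otimes\dots\otimes e_1$ gives
\begin{equation}
 Z=\sum_{\sigma\in S_N}\sgn(\sigma)\prod_{j=1}^{N}
 \Big((N-j)\,\delta_{\sigma(j),j}+\pi_\lambda(e_{\sigma(j),j})\Big),
\end{equation}
with $j$ increasing from left to right. Apply this to a highest weight vector. The rightmost factor kills it unless $\sigma(N)=N$, the next one then forces $\sigma(N-1)=N-1$, and so on. Thus $Z=\prod_j(\lambda_j+N-j)$ and $\W[\chi_\lambda]|\Omega\rangle=Z\chi_\lambda|\Omega\rangle$.

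By Weyl's formula $\Delta\chi_\lambda=\pm\det\big(x_j^{\lambda_k+N-k}\big)$, and $\prod_jx_j\partial/\partial x_j$ multiplies each monomial of this determinant by $Z$. This proves \eqref{capelli} for characters, and by linearity for all polynomial class functions.

\subsection{Jacobi's identity}\label{app:jacobi}

For any polynomial $m$ and any number $s$,
\begin{equation}\label{border}
 \det\begin{pmatrix}\ell_j(x^km)\\ s^{N-k}\end{pmatrix}_{\substack{1\le j\le N\\ 0\le k\le N}}
 =S\big((1-sx)\,m\big).
\end{equation}
To see this, subtract from each column $s$ times the next one, which turns the last row into $(0,\dots,0,1)$.

Now consider the square matrix of size $N+2$
\begin{equation}
 X=\begin{pmatrix}\ell_j(x^k)\\ t^{N+1-k}\\ z^{N+1-k}\end{pmatrix}_{\substack{1\le j\le N\\ 0\le k\le N+1}}.
\end{equation}
The same column operation with $s=z$, followed by \eqref{border} with $s=t$, gives $\det X=(t-z)S(pq)$. Denote minors by the deleted rows ($t$ or $z$) and the deleted columns ($0$ or $N+1$). By \eqref{border} and \eqref{Sdef},
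\begin{equation}
 X^t_0=S(xp),\quad X^z_0=S(xq),\quad X^t_{N+1}=z\,S(p),\quad X^z_{N+1}=t\,S(q),\quad X^{t,z}_{0,N+1}=S(x).
\end{equation}
Jacobi's identity $X^{t,z}_{0,N+1}\det X=X^t_0X^z_{N+1}-X^t_{N+1}X^z_0$ is then exactly \eqref{jacobi}.

\end{document}
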